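\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Donsker--Varadhan Theorems for the Range of Non-Symmetric Random Walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithmic asymptotics of $\E[e^{-\nu R_n}]$ and $\Pb(R_n\le v)$, where $R_n$ is the number of sites visited by a random walk on $\Z^d$ with a skewed stable limit. The 1979 theorem of Donsker and Varadhan on the first quantity requires a symmetric limit, as does its extension to operator-stable laws. We remove this requirement for all strictly operator-stable limits. On the line we show that intervals are optimal, and for one-sided jumps we identify the constant with a zero of a Mittag-Leffler function. For skewed Cauchy limits we find a different rate, with an extra logarithmic factor. In both cases the best strategy for the walk is to stay in a fixed set, and we construct a centred walk on $\Z$ for which this is false. The proofs rest on a supermartingale, valid for every random walk, which is updated whenever a new site is discovered.
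\bigskip

\noindent{\sc Key words}: Range of random walk, Large deviations, Stable processes, Local times, Bernoulli obstacles.\\
\noindent MSC 2020 subject classifications: 60F10, 60G50, 60G52.
\end{abstract}

\section{Introduction}\label{intro}

Let $S=(S_n,n\ge0)$ be a random walk on $\Z^d$ issued from the origin, whose steps are independent copies of a variable $\xi$ with law $\mu$. Write $P(x,y)=\mu(y-x)$ for its transition matrix. Our limit theorems concern walks for which
\begin{itemize}
\item[\textbf{(A)}] the support of $\mu$ generates the group $\Z^d$,
\end{itemize}
and one of the following holds:
\begin{itemize}
\item[\textbf{(B1)}] for some invertible matrices $A_n$, the vectors $A_nS_n$ converge in law to a limit $Y_1$ which is not carried by an affine hyperplane;
\item[\textbf{(B2)}] $d=1$, the function $\ell(x)=x\Pb(|\xi|>x)$ is slowly varying, $\Pb(\xi<-x)\sim q\ell(x)/x$ for some $q\in(0,1]$, and the truncated mean $b(x)=\E[\xi;|\xi|\le x]$ satisfies
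$$\beta(x):=b(x)/\ell(x)\longrightarrow+\infty,\qquad x\to\infty.$$
\end{itemize}
Hypothesis \textbf{(B1)} covers every walk attracted to a $d$-dimensional stable law of index $\alpha<1$, and every centred one when $\alpha>1$. Hypothesis \textbf{(B2)} holds, for $S$ or for $-S$, whenever $\xi$ is centred and attracted to a skewed Cauchy law. Background on random walks, operator-stable laws and regular variation can be found in \cite{Sp}, \cite{HS} and \cite{BGT}.

The object of this paper is the lower tail of the range
$$R_n=|\{S_0,\dots,S_n\}|.$$
If each site independently carries an obstacle with probability $1-e^{-\nu}$, then $\E[e^{-\nu R_n}]$ is the probability that the walk meets no obstacle in $n$ steps. The fundamental result on this quantity was proved in \cite{DV79}, following the work \cite{DV75} on the Wiener sausage.

\begin{theorem}[Donsker--Varadhan]\label{DV}
Assume {\normalfont\textbf{(A)}}, and that $n^{-1/\alpha}S_n$ converges in law to $Y_1$, where $Y$ is a non-degenerate symmetric $\alpha$-stable process. Let $\kappa$ be the infimum of the principal Dirichlet eigenvalue of $Y$ over open sets of volume one. Then, for $\nu>0$,
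$$\lim_{n\to\infty}n^{-\frac d{d+\alpha}}\log\E[e^{-\nu R_n}]=-\frac{d+\alpha}{\alpha}\,\nu^{\frac\alpha{d+\alpha}}\Big(\frac{\alpha\kappa}d\Big)^{\frac d{d+\alpha}}.$$
\end{theorem}

The theorem has a simple interpretation. For a finite nonempty set $W$, let $\rho(W)$ be the spectral radius of the restriction of $P$ to $W$. From some starting point, the walk stays in $W$ for $n$ steps with probability at least $\rho(W)^n$. By translation invariance,
\begin{equation}\label{var}
-\log\E[e^{-\nu R_n}]\le F_n(\nu):=\inf_W\big\{\nu|W|-n\log\rho(W)\big\}.
\end{equation}
The substance of Theorem~\ref{DV} is that \eqref{var} is asymptotically an equality.

Symmetry is central to the original proof. The walk is projected on a torus, where its normalized local times satisfy a large deviation principle. The rate of a density $f$ is the Dirichlet form of $\sqrt f$, and one returns to $\R^d$ by applying cut-offs inside this form. A skewed process has no such formula. Its killed semigroups are not normal, so their spectral radii are not given by a quadratic form and may be very sensitive to perturbations.

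Theorem~\ref{DV} has been refined in many ways. The method of enlargement of obstacles, due to A.-S.~Sznitman \cite{Sz}, gives another approach for Brownian motion and, in the work of P.~Antal \cite{An}, for simple random walk. The geometry of the penalized simple random walk is described in \cite{Bo,BC,DFSX}. X.~Chen \cite{Ch} studied small deviations and the liminf law of the iterated logarithm on the line, again for a symmetric limit. The closest work to ours is that of L.~Saloff-Coste and T.~Zheng \cite{SZ}, who extended Theorem~\ref{DV} to matrix normalizations when $\mu$ is symmetric.

By contrast, symmetry is needed neither for the typical behaviour of $R_n$, obtained by J.-F.~Le~Gall and J.~Rosen \cite{LR}, nor for the upper deviations, obtained by Y.~Hamana and H.~Kesten \cite{HK}. To our knowledge, it has remained open whether Theorem~\ref{DV} holds for skewed limits.

We show that it does under \textbf{(B1)}, and we find what replaces it under \textbf{(B2)}. In each case we also estimate $\Pb(R_n\le v)$. We then show that some hypothesis is necessary: \eqref{var} is not asymptotically sharp for every centred walk. Our method uses no torus and no large deviation principle. We cut the path at the times when it discovers a new site, and between two such times we use a Feynman--Kac test function built from the sites already found. Changing the test function has a cost, which is the exponential moment of a single local time. The total of these costs turns out to be negligible.

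Section~\ref{prelim} fixes notation and states the inequality produced by this argument. Sections~\ref{strict} and \ref{cauchy} contain the results under \textbf{(B1)} and \textbf{(B2)}, respectively. The counterexample is built in Section~\ref{fail}. Three lemmas are established in Section~\ref{aux}, and the remaining proofs are gathered in Section~\ref{proofs}.

\section{Preliminaries on killed processes}\label{prelim}

We use $|\cdot|$ for both cardinality and Lebesgue measure. Let $X_t=S_{N_t}$, where $N$ is an independent Poisson process of rate one, so that $X$ has generator $P-I$. Set
$$p_t(x)=\Pb(X_t=x),\qquad p^*(t)=\sup_xp_t(x),\qquad g(t)=\int_0^tp_s(0)\,ds.$$
By the strong Markov property, $g$ is subadditive, and each site reached by $X$ before time $n$ receives on average at least $g(n)$ units of local time before time $2n$. Since $\Pb(N_n\ge n)\ge1/2$, this gives
\begin{equation}\label{gR}
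g(n)\,\E[R_n]\le4n.
\end{equation}
The transition matrix at time $t$ of $X$ killed outside $W$ has spectral radius $e^{-t(1-\rho(W))}$. With $\Lambda(v)=\inf\{1-\rho(W):0<|W|\le v\}$, the argument behind \eqref{var} gives
\begin{equation}\label{low}
\Pb(R_n\le v)\ge(1-\Lambda(v))^n.
\end{equation}

Suppose now that \textbf{(A)} and \textbf{(B1)} hold. The following facts are standard; see \cite{HS} and \cite[Section 2]{SZ}. We have $A_m\to0$, and $(A_mX_{mt},t\ge0)$ converges in the Skorokhod topology to a L\'evy process $Y$. For some matrix $E$ and all $c>0$, the processes $(Y_{ct})$ and $(c^EY_t)$ have the same law. The variable $Y_t$ has an integrable characteristic function, hence a bounded continuous density $f_t$. The sequence
$$V(m)=|\det A_m|^{-1}$$
is regularly varying with index $D=\operatorname{tr}E>0$, which equals $d/\alpha$ for an $\alpha$-stable limit. We fix integers $m(v)$ with $V(m(v))\sim v$ as $v\to\infty$. The function $m(\cdot)$ is regularly varying with index $1/D$.

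We will need the local limit theorem
\begin{equation}\label{llt}
\sup_x\big|V(m)p_{mt}(x)-f_t(A_mx)\big|\longrightarrow0,\qquad m\to\infty,\quad t>0,
\end{equation}
of Griffin \cite[Theorem 6.4]{Gr}, applied to the strongly aperiodic step $X_t$. The symmetric case of that theorem is enough here. Indeed, for the symmetrized walk at the origin it says that the Fourier integrands in \eqref{llt}, which converge pointwise, have $L^1$ norms converging to that of their limit. They therefore converge in $L^1$.

For a bounded nonempty open set $O\subset\R^d$, let $\tau_O=\inf\{t\ge0:Y_t\notin O\}$ and
\begin{equation}\label{kappa}
\lambda_Y(O)=-\lim_{t\to\infty}\frac1t\log\sup_x\Pb_x(\tau_O>t),\qquad\kappa=\inf_O|O|^{1/D}\lambda_Y(O).
\end{equation}
By submultiplicativity, $\lambda_Y(O)\in[0,\infty]$ exists and $\sup_x\Pb_x(\tau_O>t)\ge e^{-t\lambda_Y(O)}$ for all $t>0$. The product $|O|^{1/D}\lambda_Y(O)$ is invariant under $O\mapsto c^EO$. For symmetric stable $Y$, $\kappa$ is the constant of Theorem~\ref{DV}.

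\begin{proposition}\label{finite}
The constant $\kappa$ is positive. It is finite if and only if $f_1(0)>0$.
\end{proposition}

The condition $f_1(0)>0$ defines Taylor's processes of type A. It always holds for strictly stable processes of index $\alpha>1$, see \cite{Ta}, and it fails for subordinators.

Our main tool requires no hypothesis on $\mu$. Given $\theta,\lambda>0$ and a finite, possibly empty, set $W\subset\Z^d$, define the kernels
$$Q_t^W(x,y)=\E_x\Big[\exp\Big\{\lambda t-\theta\int_0^t1_{\{X_s\notin W\}}ds\Big\};X_t=y\Big],\qquad G_W=\int_0^\infty Q_t^W\,dt.$$

\begin{proposition}\label{key}
Let $S$ be any random walk on $\Z^d$, and let $v\ge1$. Suppose that $G_W1\le B<\infty$ for all $W$ with $|W|\le v$. Then, for all $n\ge0$,
$$\log\Pb(R_n\le v)\le-\lambda n+e\,\theta v\,\big(g(1/\lambda)+B\,p^*(1/\lambda)\big).$$
\end{proposition}

The hypothesis involves one deterministic set at a time, and the conclusion contains no count of the possible sets. Even for simple random walk in dimension $d\ge2$, a union bound would cost $e^{cv}$, which is too much to identify the constant in Theorem~\ref{DV}.

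\section{Donsker--Varadhan theorem for strictly stable limits}\label{strict}

Our first result removes symmetry from Theorem~\ref{DV} and from its operator-stable version in \cite{SZ}.

\begin{theorem}\label{main}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B1)}}, and let $\kappa\in(0,\infty]$ be given by \eqref{kappa}.
\begin{itemize}
\item[i)] If $v_n\to\infty$ and $v_n=o(\E[R_n])$, then
$$\lim_{n\to\infty}\frac{m(v_n)}n\log\Pb(R_n\le v_n)=-\kappa.$$
\item[ii)] If $w_n\,m(w_n)\sim n$, then for every $\nu>0$,
$$\lim_{n\to\infty}\frac1{w_n}\log\E[e^{-\nu R_n}]=-(1+D)\,\nu^{\frac1{1+D}}\Big(\frac\kappa D\Big)^{\frac D{1+D}}.$$
\end{itemize}
\end{theorem}

When $A_n=n^{-1/\alpha}I$ we may take $w_n=n^{d/(d+\alpha)}$, and ii) is the formula of Theorem~\ref{DV}. The proof shows that \eqref{var} is asymptotically an equality whenever $\kappa<\infty$.

\begin{rem}
Part i) covers all diverging scales below the mean. At the scale of the mean a different rate appears, already for the Wiener sausage \cite{BBH}. When $\kappa=\infty$, the theorem says that the decay is faster than the Donsker--Varadhan rate, and we do not determine it further.
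\end{rem}

On the line, the shape optimization problem \eqref{kappa} can be solved for every skewness.

\begin{theorem}\label{line}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B1)}} with $d=1$, and let $\alpha$ be the index of $Y$.
\begin{itemize}
\item[i)] We have $\kappa=\lambda_Y((0,1))$.
\item[ii)] If $\alpha>1$ and $Y$ is spectrally negative, with $\E[e^{sY_1}]=e^{s^\alpha}$ for $s\ge0$, then $\kappa$ is the smallest positive zero of
$$r\longmapsto\sum_{k\ge0}\frac{(-r)^k}{\Gamma(\alpha k+\alpha)}.$$
\item[iii)] If $\alpha>1$, then almost surely
$$\liminf_{n\to\infty}\frac{R_n}{V(\lfloor n/\log\log n\rfloor)}=\kappa^{1/\alpha}.$$
\end{itemize}
\end{theorem}

\section{Donsker--Varadhan theorem for skewed Cauchy limits}\label{cauchy}

Under \textbf{(B2)}, the centring dominates the fluctuations. For fixed $t$ we have $b(tx)-b(x)=O(\ell(x))=o(b(x))$, so $b$ and $\beta$ are slowly varying. The walk crosses an interval of length $v$ almost deterministically, in time $v/b(v)$. It can remain there by ending each crossing with a long jump to the left, which has probability of order $1/\beta(v)$. The next theorem says that no strategy does better.

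\begin{theorem}\label{mainC}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B2)}}.
\begin{itemize}
\item[i)] If $v_n\to\infty$ and $v_n\le n^{1-\delta}$ for some $\delta>0$, then
$$\log\Pb(R_n\le v_n)\sim-\frac{n\,b(v_n)}{v_n}\log\beta(v_n).$$
\item[ii)] If $w_n\to\infty$ and $w_n^2\sim n\,b(w_n)\log\beta(w_n)$, then for every $\nu>0$,
$$\log\E[e^{-\nu R_n}]\sim-2\sqrt\nu\,w_n.$$
\end{itemize}
\end{theorem}

Here too the proof shows that \eqref{var} is asymptotically an equality. For example, if $\xi\le1$, $\E[\xi]=0$ and $\Pb(\xi<-x)\sim1/(x\log^2x)$, then $b(x)\sim1/\log x$, $\beta(x)\sim\log x$, and
$$\log\E[e^{-\nu R_n}]\sim-\sqrt{\frac{8\nu\,n\log\log n}{\log n}}.$$

\section{Failure of the variational formula}\label{fail}

The preceding results might suggest that \eqref{var} is sharp for all centred walks. It is not. In the example below, the walk returns to the start of an interval by two long jumps. It does better by letting the intermediate site be random than by prescribing it.

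\begin{proposition}\label{counter}
For every $\nu>0$ there is an irreducible, aperiodic, centred random walk on $\Z$ such that
$$\liminf_{n\to\infty}\frac{-\log\E[e^{-\nu R_n}]}{F_n(\nu)}\le\frac{\sqrt3}2.$$
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{counter}]
Take integers $M_1\ge4$ and $M_{k+1}\ge M_k^3$. Put $\mu(1)=1/2$, $\mu(-1)=1/4$ and
$$\mu(x)=c_k,\quad\mu(-x)=2c_k\quad(M_k<x\le2M_k),\qquad\text{where }\ c_k\sum_{M_k<x\le2M_k}x=2^{-k-2}.$$
We call these the jumps of generation $k$. Note that $2^{-k-3}\le c_kM_k^2\le2^{-k-1}/3$, so their total mass is at most $2^{-k-1}/M_k$. The remaining mass, which is at least $1/8$, is placed at $0$. Generation $k$ contributes $-2^{-k-2}$ to the mean, so $\mu$ is centred.

Fix $k$ and $M_1,\dots,M_{k-1}$. Let $\mu'$ be obtained from $\mu$ by replacing all jumps of generation at least $k$ by $0$, and let $P'$ be its transition matrix. This law has mean $b=2^{-k-1}$ and is supported in some $[-r,r]$. It does not depend on $M:=M_k$, and $(1-8/M)\mu'\le\mu\le\mu'$ on $[-r,r]$. Put $h=\log M$ and $n=\lfloor h^3\rfloor$. We show that, as $M\to\infty$, uniformly in the later $M_j$,
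\begin{equation}\label{two}
-\log\E[e^{-\nu R_n}]\le(2+o(1))\sqrt{3\nu b}\,h^2,\qquad F_n(\nu)\ge(2-o(1))\sqrt{4\nu b}\,h^2.
\end{equation}
Choosing the $M_k$ successively large enough then proves the proposition. Fix $\eps\in(0,1)$.

\emph{First inequality.} Let $t=\lceil h^2\sqrt{3/(\nu b)}\rceil$. A round consists of $t$ steps during which the walk, started at $0$, stays in $[-\eps t,(b+\eps)t]$, then a jump into $(M,2M]$, then a jump to $0$. By the law of large numbers for $\mu'$, the first part has probability $1-o(1)$. There are at least $M/2$ admissible intermediate sites, so the two jumps have probability at least $Mc_k^2=M^{-3+o(1)}$. If the walk performs $\lceil n/t\rceil$ rounds, then $R_n\le(b+2\eps)t+O(h)$. Hence
$$-\log\E[e^{-\nu R_n}]\le\nu(b+2\eps)t+(3+o(1))hn/t,$$
and $\eps$ is arbitrary.

\emph{Second inequality.} We first claim that there are $c,C>0$, depending only on $\mu'$ and $\eps$, such that for every finite $U\subset\Z$ the restriction $P'_U$ satisfies
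\begin{equation}\label{holes}
(P'_U)^t1\le Ce^{-ct},\qquad t\ge(1+\eps)|U|/b.
\end{equation}
Take $b'\in(b/(1+\eps),b)$. Outside an event of exponentially small probability, the $\mu'$-walk from $x$ is beyond $x+b't$ at time $t$. For large $t$, the interval $(x,x+b't]$ contains at least $c't$ points outside $U$ at mutual distance at least $2r$. When the walk first enters $[z,\infty)$, for such a point $z$, it lies in $[z,z+r)$. With probability at least $4^{-r}$ it then goes straight to $z$ by steps $-1$. This trial is decided before the next one starts, so the strong Markov property yields \eqref{holes}.

Now let $h^{3/2}\le|W|\le h^3$ and $\lambda=4(1-\eps)bh/|W|$, so that $\lambda\to0$. Split $W$ into clusters at its gaps longer than $r$, and let $U(x)$ be the cluster of $x$. The matrix $H=\sum_te^{\lambda t}(P'_W)^t$ does not connect different clusters. By \eqref{holes}, for large $M$,
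$$H1(x)\le\omega(x):=C'h^3M^{4(1-\eps^2)|U(x)|/|W|}.$$
Let $J$ be the part of $P_W$ due to generations $k$ and higher, so that $P_W\le P'_W+J$. Clusters have diameter at most $rh^3<M$. Thus a jump of generation $k$ has probability at most $M^{-2}$ and joins two different clusters, whose sizes add up to at most $|W|$. A jump of a later generation has probability at most $M^{-6}$. Therefore, uniformly in $W$ and $y$,
$$\sum_{z\in W}J(y,z)\sqrt{\omega(y)\omega(z)}\le C'h^6\big(M^{-2\eps^2}+M^{-2}\big)=o(1).$$
Since $\omega$ is constant on clusters, $HJ\sqrt\omega\le o(1)\sqrt\omega$. It follows that
$$\sum_te^{\lambda t}P_W^t\le\sum_j(e^\lambda HJ)^jH<\infty,$$
so $-\log\rho(W)\ge\lambda$. This gives $\nu|W|-n\log\rho(W)\ge2\sqrt{4(1-\eps)\nu bhn}$.

If $|W|<h^{3/2}$, monotonicity of $\rho$ shows that $-n\log\rho(W)$ is at least of order $h^{5/2}$. If $|W|>h^3$, then $\nu|W|>\nu h^3$. This proves \eqref{two}.
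\end{proof}

\section{Auxiliary results}\label{aux}

The first lemma takes the place of the spectral theorem. It is a form of the classical Carleman-type estimates for Hilbert--Schmidt operators (see Gil' \cite{Gi}), and we include the short proof. What matters is that the constant does not depend on the kernel.

\begin{lemma}\label{HSl}
Let $Q$ be a non-negative kernel with a density bounded by $M$ with respect to a measure $\pi$ of total mass at most $2$. Put $r=\lim_n\|Q^n1\|_\infty^{1/n}$. Then, for every $\eps>0$,
$$\|Q^n1\|_\infty\le C(M,\eps)\,(r+\eps)^n,\qquad n\ge1.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{HSl}]
On $L^2(\pi)$, the operator $Q$ has Hilbert--Schmidt norm at most $2M$, and $\|Qf\|_\infty\le\sqrt2M\|f\|_2$. Eigenfunctions for nonzero eigenvalues are therefore bounded, so the spectral radius of $Q$ is at most $r$.

Approximate $Q$ in norm by finite-dimensional compressions. By upper semicontinuity of the spectrum, their spectral radii are eventually at most $r+\eps/2$. Put such a compression in upper triangular form in an orthonormal basis. Let $N$ be the matrix of the moduli of its entries strictly above the diagonal, and let $a_i^{(k)}$ be the squared Euclidean norm of row $i$ of $N^k$. By the Cauchy--Schwarz inequality, $a_i^{(k+1)}\le a_i^{(1)}\sum_{j>i}a_j^{(k)}$. Hence
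$$\|N^k\|^2\le\sum_{i_1<\dots<i_k}a^{(1)}_{i_1}\cdots a^{(1)}_{i_k}\le\frac{(2M)^{2k}}{k!}.$$
The $n$-th power of the compression is dominated entrywise by $((r+\eps/2)I+N)^n$. Passing to the limit,
$$\|Q^n\|_{2\to2}\le\sum_{k=0}^n\binom nk\Big(r+\frac\eps2\Big)^{n-k}\frac{(2M)^k}{\sqrt{k!}}\le e^{8M^2/\eps^2}(r+\eps)^n,$$
where we used $x^k/\sqrt{k!}\le e^{x^2/2}$ with $x=4M/\eps$. Finally, $\|Q^n1\|_\infty\le2M\|Q^{n-1}\|_{2\to2}$.
\end{proof}

The second lemma compares soft killing outside an arbitrary lattice set with hard killing outside an open set. Its last step uses the penetration times of Kac's approach to potential theory; see \cite{St}.

\begin{lemma}\label{soft}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B1)}}. For all $T>0$ and $s>1$,
$$\lim_{K\to\infty}\limsup_{v\to\infty}\sup_{|W|\le v}\E\Big[\exp\Big\{-K\int_0^T1_{\{X_{m(v)t}\notin W\}}dt\Big\}\Big]\le\sup_{|O|\le s}\Pb(\tau_O\ge T),$$
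where $O$ ranges over bounded open sets.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{soft}]
Let $c$ be the left-hand side, a decreasing limit in $K$. Choose $v_j\to\infty$ and $|W_j|\le v_j$ such that the expectation with $K=j$ is at least $c-1/j$. Put $m_j=m(v_j)$, and let $\chi_j$ be the indicator of $A_{m_j}(W_j+[0,1)^d)$. Then $\int\chi_j\le1+o(1)$. Along a subsequence, $\chi_j$ converges weak-$*$ in $L^\infty(\R^d)$ to a Borel function $\chi$ with $0\le\chi\le1$ and $\int\chi\le1$.

For $0<t_1<\dots<t_k$ we can write
$$\Pb(X_{m_jt_i}\in W_j,\ i\le k)=\int\chi_j(x_1)\cdots\chi_j(x_k)\,\phi_j(x)\,dx.$$
Here $\phi_j$ is the joint density of the vectors $A_{m_j}(X_{m_jt_i}+U_i)$, with independent $U_i$ uniform on $[0,1)^d$. By \eqref{llt} and Scheff\'e's lemma, $\phi_j$ converges in $L^1$ to the density of $(Y_{t_1},\dots,Y_{t_k})$. Moreover $\chi_j^{\otimes k}\to\chi^{\otimes k}$ weak-$*$. Integrating over the times, we find that the bounded variables $\int_0^T1_{\{X_{m_jt}\in W_j\}}dt$ converge in moments, hence in law, to $I=\int_0^T\chi(Y_t)dt$. Consequently $c\le\E[e^{-K(T-I)}]$ for every $K$, and so
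$$c\le\Pb(I=T)\le\Pb(\sigma\ge T),$$
where $F=\{\chi=1\}$ and $\sigma=\inf\{t:\int_0^t1_{\{Y_u\notin F\}}du>0\}$.

We have $|F|\le1$. By continuity of translations in $L^1$,
$$\int_{F^c}\Pb_x(\sigma>t)\,dx\le\frac1t\int_0^t\E\big[|F^c\cap(F-Y_u)|\big]\,du\longrightarrow0,\qquad t\downarrow0.$$
Thus $F'=\{x:\Pb_x(\sigma>0)>0\}$ is contained in $F$ up to a null set. Take an open set $O\supset F'$ with $|O|\le s$. On $\{\tau_O<\infty\}$, right continuity gives $Y_{\tau_O}\notin O$. The strong Markov property then gives $\sigma\le\tau_O$ almost surely, whence $c\le\Pb(\tau_O\ge T)$. To finish, intersect $O$ with balls increasing to $\R^d$.
\end{proof}

The last lemma describes the walk at spatial scale $v$ under \textbf{(B2)}. In this setting we write
\begin{equation}\label{Z}
m=v/b(v),\qquad\beta=\beta(v),\qquad Z_t=X_{mt}/v.
\end{equation}
We let $\Pi$ and $\mathcal L$ be the L\'evy measure and the generator of $Z$.

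\begin{lemma}\label{drift}
Assume {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B2)}}, and let $v\to\infty$.
\begin{itemize}
\item[i)] For bounded $f$ with Lipschitz derivative, $|\mathcal Lf-f'|\le C(\|f\|_\infty+\operatorname{Lip}f')/\beta$. Moreover, $\Pb(\sup_{t\le1}|Z_t-t|>\beta^{-1/4})\to0$.
\item[ii)] Let $\eta\le1$ satisfy $\eta\beta^{1/4}\to\infty$. Let $U,U'$ be uniform on $[0,1)$, with $U,U',X$ independent. Then $(Z_{\eta U}+U'/v)/\eta$ converges in total variation to $U$.
\item[iii)] We have $p^*(t)=t^{-1+o(1)}$ and $g(t)=t^{o(1)}$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{drift}]
By definition, $\Pi(|y|>1)=1/\beta$ and $\int_{|y|\le1}y\,\Pi(dy)=1$. Karamata's theorem gives $\int_{|y|\le1}y^2\,\Pi(dy)\le C/\beta$. Part i) follows from Taylor's formula, and from Doob's inequality after discarding the jumps of modulus larger than one.

Choose $a_s=s^{1+o(1)}$ with $s\ell(a_s)\sim a_s$. As $s\to\infty$, the process $(X_{st}-st\,b(a_s))/a_s$ converges to a Cauchy process $\widetilde Y$, possibly skewed, whose density $\widetilde f_t(y)$ is continuous in $(t,y)$ for $t>0$. The Fourier argument for \eqref{llt} is unaffected by centring, so
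$$\sup_x\Big|a_s\,p_{st}(x)-\widetilde f_t\Big(\frac{x-st\,b(a_s)}{a_s}\Big)\Big|\longrightarrow0.$$
This gives iii).

Put $c_s=s\,b(a_s)$ and $\delta_s=a_s/c_s\sim1/\beta(a_s)\to0$. By Scheff\'e's lemma for each $t$, and dominated convergence in $t$, the total variation distance between $(X_{sU}+U')/c_s$ and $U+\delta_s\widetilde Y_U$ tends to $0$. The latter variable has density
$$x\longmapsto\int\widetilde f_{x-\delta_sy}(y)\,1_{\{0<x-\delta_sy<1\}}\,dy.$$
By Fatou's lemma, its lower limit is at least $1$ on $(0,1)$. Hence $(X_{sU}+U')/c_s$ converges to $U$ in total variation.

Now take $s=\eta m$, which tends to infinity. By i), $X_{sU}/(\eta v)=Z_{\eta U}/\eta$ converges to $U$ in probability. Comparing the two limits gives $c_s\sim\eta v$, and ii) follows.
\end{proof}

\section{Proofs}\label{proofs}

We first deduce the three theorems from Propositions~\ref{finite} and \ref{key}. The proofs of these propositions are independent of the rest and come last.

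\begin{proof}[Proof of Theorem~\ref{main}]
Write $v=v_n$ and $m=m(v)$. We prove that
\begin{equation}\label{star}
v\to\infty\ \text{ and }\ m+v\,g(m)=o(n)\quad\Longrightarrow\quad\frac mn\log\Pb(R_n\le v)\to-\kappa.
\end{equation}

\emph{Lower bound.} We may assume that $\kappa<\infty$. By \eqref{low}, it suffices to show that
\begin{equation}\label{prof}
\limsup_{v\to\infty}m(v)\Lambda(v)\le\kappa.
\end{equation}
Let $O$ be bounded and open, with $|O|<1$ and $\lambda_Y(O)<\infty$, and fix an integer $T\ge1$. After translating $O$, we have $\Pb(\tau_O>T)>\frac12e^{-T\lambda_Y(O)}$. By quasi-left continuity, the exit times from relatively compact open sets exhausting $O$ increase to $\tau_O$. So there is an open $O'$, with closure in $O$, which contains the closure of $Y([0,T])$ with probability greater than $\frac12e^{-T\lambda_Y(O)}$.

Let $W=\{z:A_mz\in O'\}$. For large $v$, the disjoint cells $A_m(z+[0,1)^d)$, $z\in W$, lie in $O$, so $|W|\le V(m)|O|\le v$. Apply Lemma~\ref{HSl} to the transition matrix at time $m$ of $X$ killed outside $W$, with $\pi$ the counting measure on $W$ divided by $v$. By \eqref{llt}, its density is bounded by a constant depending only on $\mu$. Together with the invariance principle, this gives, for large $v$,
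$$\tfrac12e^{-T\lambda_Y(O)}\le\Pb(X_t\in W\text{ for all }t\le Tm)\le C_\eps\big(e^{-m\Lambda(v)}+\eps\big)^T,$$
with $C_\eps$ independent of $T$. Take $T$-th roots and let $v\to\infty$, then $T\to\infty$, then $\eps\to0$. We obtain $\limsup m\Lambda(v)\le\lambda_Y(O)$. By scaling, $\lambda_Y(O)$ can be taken arbitrarily close to $\kappa$, which proves \eqref{prof}.

\emph{Upper bound.} Fix $0<\lambda_0<\lambda_1<\lambda_2<\kappa$, and $s\in(1,2)$ with $\kappa s^{-1/D}>\lambda_2$. If $|O|\le s$, then $\lambda_Y(O)\ge\kappa s^{-1/D}$. Lemma~\ref{HSl}, applied to the time one kernel of $Y$ killed outside $O$, gives
$$\sup_{|O|\le s}\Pb(\tau_O\ge T)\le Ce^{-\lambda_2T},\qquad T\ge2.$$
Fix $T$ so large that the right-hand side is less than $e^{-\lambda_1T}$. By Lemma~\ref{soft} and translation invariance, there is $K$ such that, for large $v$, all $|W|\le v$ and all $x$,
$$\E_x\Big[\exp\Big\{-\frac Km\int_0^{Tm}1_{\{X_t\notin W\}}dt\Big\}\Big]\le e^{-\lambda_1T}.$$
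Take $\theta=K/m$ and $\lambda=\lambda_0/m$. Then $Q^W_{Tm}1\le e^{-(\lambda_1-\lambda_0)T}$, and $Q_t^W1\le e^{\lambda_0T}$ for $t\le Tm$. The semigroup property gives $G_W1\le Cm$. Also, $g(1/\lambda)\le Cg(m)$ by subadditivity, and $p^*(1/\lambda)\le C/v$ by \eqref{llt}. Proposition~\ref{key} now yields
$$\log\Pb(R_n\le v)\le-\frac1m\Big(\lambda_0n-C\big(v\,g(m)+m\big)\Big),$$
with $C$ independent of $n$ and $v$. Since $\lambda_0<\kappa$ is arbitrary, \eqref{star} follows.

\emph{Part i).} The strong Markov property gives $\Pb(R_n\ge jk)\le\Pb(R_n\ge k)^j$. By the invariance principle, $\Pb(R_n\ge CV(n))\le1/2$ for large $C$ and $n$. Hence
\begin{equation}\label{mean}
\E[R_n]\le C'V(n).
\end{equation}
If $v=o(\E[R_n])$, then $v=o(V(n))$ and so $m=o(n)$. By \eqref{gR}, $v\,g(m)\le v\,g(n)=o(n)$. Thus \eqref{star} applies.

\emph{Part ii).} For fixed $x>0$, let $v=xw_n$. Then $v\to\infty$, $vm=O(n)$ and $g(m)=o(m)$, so \eqref{star} applies. By regular variation,
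$$w_n^{-1}\log\Pb(R_n\le xw_n)\longrightarrow-\kappa x^{-1/D}.$$
For all $x,\delta>0$ and $J\ge1$,
\begin{equation}\label{lap}
\begin{split}
e^{-\nu xw_n}\Pb(R_n\le xw_n)&\le\E[e^{-\nu R_n}]\\
&\le\sum_{j=1}^Je^{-\nu(j-1)\delta w_n}\Pb(R_n\le j\delta w_n)+e^{-\nu J\delta w_n}.
\end{split}
\end{equation}
Let $n\to\infty$, then $J\to\infty$, then $\delta\to0$. We find that $w_n^{-1}\log\E[e^{-\nu R_n}]$ converges to $-\inf_{x>0}(\nu x+\kappa x^{-1/D})$, which is the stated value.
\end{proof}

In dimension one, we use the fact that $\kappa$ depends only on $Y$, and compute it with a convenient walk.

\begin{proof}[Proof of Theorem~\ref{line}]
i) There is a walk attracted to $Y$ for which $\mu(x)$ and $\mu(-x)$ are non-increasing in $x\ge1$. For $\alpha=2$, take simple random walk. Otherwise, let $c_\pm|x|^{-1-\alpha}$ be the L\'evy density of $Y$ on the two half-lines. For small $\eps$, put $\mu(\pm x)=\eps c_\pm x^{-1-\alpha}$ for $x\ge2$ and $\mu(\pm1)=\frac13\pm\eps a$, with the remaining mass at $0$. Choose $a$ so that the mean vanishes if $\alpha>1$, and so that $2a$ is the drift of $Y$ if $\alpha=1$; take $a=0$ if $\alpha<1$. Then $(\eps n)^{-1/\alpha}S_n$ converges to $Y_1$.

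For this walk and $W=\{x_1<\dots<x_k\}$, we have $\mu(x_j-x_i)\le\mu(j-i)$ for all $i,j$. Hence $\rho(W)\le\rho(\{1,\dots,k\})$, and for integer $v$,
$$e^{-Tm(v)\Lambda(v)}\le\max_x\Pb_x\big(X_t\in[1,v]\text{ for all }t\le Tm(v)\big).$$
Let $v\to\infty$ along a subsequence for which the rescaled maximizers converge. By \eqref{prof} and the invariance principle,
$$e^{-T\kappa}\le\sup_x\Pb_x(\tau_{(-\delta,1+\delta)}>T),\qquad T,\delta>0.$$
Thus $\kappa\ge\lambda_Y((-\delta,1+\delta))=(1+2\delta)^{-\alpha}\lambda_Y((0,1))$. Let $\delta\to0$. The reverse inequality is part of the definition of $\kappa$.

ii) Bertoin \cite{Be} showed that, for each $x\in(0,1)$, the probability $\Pb_x(\tau_{(0,1)}>t)$ decays exponentially, at a rate $r_0$ equal to the stated zero. So $\lambda_Y((0,1))\ge r_0$. Conversely, $\sup_x\Pb_x(\tau_{(0,1)}>t)$ is at most the maximum of $\Pb_y(\tau_{(-\delta,1+\delta)}>t)$ over $y$ in a finite $\delta$-net of $(0,1)$. This maximum decays at rate $(1+2\delta)^{-\alpha}r_0$. Since the supremum also dominates the probability from any one starting point, its rate lies between $(1+2\delta)^{-\alpha}r_0$ and $r_0$ for every $\delta$. Hence $\lambda_Y((0,1))=r_0$.

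iii) Here $0<\kappa<\infty$. Put $u_n=V(\lfloor n/\log\log n\rfloor)$ and $v=xu_n$, so that $m\sim x^\alpha n/\log\log n$. Since $D<1$, \eqref{llt} and Karamata's theorem give $v\,g(m)=O(m)$. By \eqref{star},
$$\Pb(R_n\le xu_n)=(\log n)^{-\kappa x^{-\alpha}+o(1)}.$$
For $x<\kappa^{1/\alpha}$ this is summable along $\lfloor(1+\delta)^k\rfloor$, for every $\delta>0$. The lower bound follows from the Borel--Cantelli lemma, the monotonicity of $R_n$ and the regular variation of $u_n$.

For $x>\kappa^{1/\alpha}$, choose $\delta>0$ with $(1+\delta)\kappa x^{-\alpha}<1$, and let $n_k=\lfloor\exp(k^{1+\delta})\rfloor$. Consider the events that at most $xu_{n_k}$ sites are visited between times $n_{k-1}$ and $n_k$. They are independent and their probabilities have infinite sum, so infinitely many of them occur. By \eqref{mean} and Potter's bounds, $\sum_k\E[R_{n_{k-1}}]/u_{n_k}<\infty$. Hence $R_{n_{k-1}}=o(u_{n_k})$ almost surely, and the upper bound follows.
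\end{proof}

In the Cauchy case, the hypothesis of Proposition~\ref{key} is checked with an explicit test function.

\begin{proof}[Proof of Theorem~\ref{mainC}]
We use the notation \eqref{Z} with $v=v_n$, and fix $\eps\in(0,1/10)$.

\emph{Lower bound in i).} Let $I=[\eps,3\eps]$ and $t_0=1-4\eps$. For $x\in I$, put
$$\Delta_x=\{y:|x+t_0+y-2\eps|\le\eps/2\}.$$
This is an interval of length $\eps$ in $[-1,-1/3]$. Since $q>0$, $\Pi(\Delta_x)$ lies between two positive multiples of $1/\beta$, uniformly in $x$. The process $Z'$ obtained from $Z$ by removing the jumps in $\Delta_x$ is independent of these jumps. By Lemma~\ref{drift}~i), $\sup_{t\le1}|Z'_t-t|\le\eps/4$ with probability tending to one.

With probability at least $c/\beta$, there is exactly one jump in $\Delta_x$ before time $t_0$, and it occurs after time $t_0-\eps/8$. When both events hold, $x+Z$ stays in $(0,1)$ up to time $t_0$ and ends in $I$. Iterating, the set $W=(0,v)\cap\Z$ satisfies $e^{-t_0m(1-\rho(W))}\ge c'/\beta$. Therefore
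$$\Lambda(v)\le\frac{\log\beta+O(1)}{(1-4\eps)m},$$
and \eqref{low} gives the lower bound, since $\eps$ is arbitrary.

\emph{Upper bound in i).} Put $h=(1-\eps)\log\beta$ and $\eta=h^{-2}$. Given $|W|\le v$, let $\chi$ be the indicator of $(W+[0,1))/v$, and define
$$\bar\chi(x)=\frac1\eta\int_x^{x+\eta}\chi(y)\,dy,\qquad u_1(x)=\exp\Big\{h\int_x^\infty\bar\chi(y)\,dy\Big\}.$$
All the estimates below are uniform in $W$ and in $x\in\Z/v$. We have $1\le u_1\le\beta^{1-\eps}$, $u_1'=-h\bar\chi u_1$ and $\operatorname{Lip}u_1'\le(h^2+h^3)\beta^{1-\eps}$. By Lemma~\ref{drift}~i),
$$\mathcal Lu_1/u_1=-h\bar\chi+o(1).$$

To replace $\bar\chi$ by $\chi$, we introduce the corrector
$$\psi(x)=\frac1\eta\int_0^\eta(\eta-t)\,\E[\chi(x+Z_t)]\,dt,\qquad u_2=1+\frac h\eps\,\psi.$$
Since $0\le\psi\le\eta$, we have $u_2=1+o(1)$. Integration by parts and Lemma~\ref{drift}~ii) give
$$\mathcal L\psi(x)=\E[\chi(x+Z_{\eta U})]-\chi(x)=\bar\chi(x)-\chi(x)+o(1),$$
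where we used that $\chi$ is constant on the cells of $\Z/v$. Hence $\eps\,\mathcal Lu_2/u_2=h(\bar\chi-\chi)+o(h)$.

Let $u=u_1^{1-\eps}u_2^\eps$. For large $v$ we have $1\le u\le\beta$ and, by the weighted arithmetic-geometric mean inequality,
$$\frac{\mathcal Lu}u\le(1-\eps)\frac{\mathcal Lu_1}{u_1}+\eps\frac{\mathcal Lu_2}{u_2}\le-h\chi+2\eps h.$$
Take $\theta=h/m$ and $\lambda=(1-3\eps)h/m$, and view $u$ as a function on $\Z$. The last inequality becomes
$$(P-I+\lambda-\theta1_{W^c})u\le-\frac{\eps h}m\,u.$$
Thus $Q_t^W1\le Q_t^Wu\le\beta e^{-\eps ht/m}$, and Proposition~\ref{key} applies with $B=m\beta/(\eps h)$.

Now $\theta v=v^{o(1)}$, while $B$ and $1/\lambda$ are both $v^{1+o(1)}$. By Lemma~\ref{drift}~iii),
$$\log\Pb(R_n\le v)\le-(1-3\eps)(1-\eps)\frac nm\log\beta+v^{o(1)}.$$
The last term is negligible because $v\le n^{1-\delta}$. Letting $\eps\to0$ proves i).

\emph{Part ii).} We have $w_n=n^{1/2+o(1)}$. By i) and slow variation, $\log\Pb(R_n\le xw_n)\sim-w_n/x$ for each $x>0$. The result follows from \eqref{lap}, since $\inf_{x>0}(\nu x+1/x)=2\sqrt\nu$.
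\end{proof}

It remains to establish the two propositions of Section~\ref{prelim}.

\begin{proof}[Proof of Proposition~\ref{finite}]
If $|O|=1$, then $\Pb_x(\tau_O>t)\le t^{-D}\|f_1\|_\infty$. This is at most $1/2$ for some $t$ independent of $O$, so $\kappa>0$.

If $f_1(0)>0$, there are a small ball $U$ and $c>0$ such that $\Pb_x(Y_1\in U)\ge2c$ for all $x\in U$. For a large ball $O$ we then have $\Pb_x(Y_1\in U,\tau_O>1)\ge c$ on $U$. Iterating gives $\lambda_Y(O)\le-\log c$.

If $f_1(0)=0$, then $f_k(0)=0$ for all $k$, by scaling. The time one kernel $Q$ of $Y$ killed outside $O$ is Hilbert--Schmidt, and $0\le\operatorname{tr}Q^k\le|O|f_k(0)=0$ for $k\ge2$. By Lidskii's theorem, $Q$ has no nonzero eigenvalue. Since $\|Q^n1\|_\infty\le C\|Q^{n-1}\|_{2\to2}$, we conclude that $\lambda_Y(O)=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put $s=1/\lambda$ and $\Gamma=e\,(g(s)+Bp^*(s))$. For $t\le s$ we have $Q_t^W(x,y)\le e\,p_t(y-x)$. Since $G_W=\int_0^sQ_t^Wdt+G_WQ_s^W$, it follows that
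\begin{equation}\label{diag}
G_W(y,y)\le\Gamma,\qquad|W|\le v,\quad y\in\Z^d.
\end{equation}

The hypothesis for $W=\emptyset$ forces $\theta>\lambda$. For $|W|\le v$, define the bounded function $u_W=(\theta-\lambda)G_W1$, so that $u_W\ge u_\emptyset=1$. Differentiating $Q_t^WG_W1=G_W1-\int_0^tQ_r^W1\,dr$ at $t=0$ gives
$$(P-I+\lambda-\theta1_{W^c})G_W1=-1.$$
In particular,
\begin{equation}\label{super}
Pu_W(x)\le(1-\lambda)u_W(x),\qquad x\in W,
\end{equation}
which also shows that $\lambda<1$.

Let $y\notin W$ and $W'=W\cup\{y\}$, with $|W'|\le v$. The weight defining $Q_t^{W'}$ is the weight defining $Q_t^W$ multiplied by $e^{\theta L_t^y}$, where $L_t^y$ is the local time of $X$ at $y$. We have
$$e^{\theta L_t^y}=1+\theta\int_0^te^{\theta L_r^y}1_{\{X_r=y\}}\,dr.$$
Apply the Markov property at time $r$ and integrate over $t$. This gives $u_{W'}(x)=u_W(x)+\theta G_{W'}(x,y)u_W(y)$. Taking $x=y$ and using \eqref{diag},
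\begin{equation}\label{update}
u_{W'}(y)\le(1+\theta\Gamma)\,u_W(y).
\end{equation}

For $x\in W$, put $H(W,x)=(1+\theta\Gamma)^{-|W|}u_W(x)$ if $|W|\le v$, and $H(W,x)=0$ otherwise. If $|W|\le v$, then \eqref{update} shows that
$$H(W\cup\{y\},y)\le(1+\theta\Gamma)^{-|W|}u_W(y)$$
for every $y\in\Z^d$, whether or not $y\in W$. Together with \eqref{super}, this gives
$$\sum_yP(x,y)\,H(W\cup\{y\},y)\le(1-\lambda)H(W,x),\qquad x\in W.$$
This inequality is trivially true when $|W|>v$. Therefore
$$M_n=(1-\lambda)^{-n}H(\{S_0,\dots,S_n\},S_n),\qquad n\ge0,$$
is a non-negative supermartingale. By \eqref{update} with $W=\emptyset$, we have $M_0\le1$. On the event $\{R_n\le v\}$, we have $M_n\ge(1-\lambda)^{-n}(1+\theta\Gamma)^{-v}$. Hence
$$\Pb(R_n\le v)\le(1-\lambda)^n(1+\theta\Gamma)^v\le\exp\{-\lambda n+\theta\Gamma v\},$$
which is the stated bound.
\end{proof}

\end{document}
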